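\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\newcommand{\op}{\mathcal{L}}
\newcommand{\DF}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VLN}{\mathcal{V}_{N,L}}

\begin{document}

\title{The exact range of the Sobolev algebra property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W^{\alpha,p}$ be the Bessel potential space of a symmetric Markov generator. We prove that $W^{\alpha,p}\cap L^\infty$ is an algebra for every such generator if and only if $\alpha p<2$ or $(\alpha,p)=(1,2)$. A single diffusion on an interval is a counterexample for all other indices. We also find the exact order at which the algebra property is lost on the fractals studied by Coulhon and Rogers.
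\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a $\sigma$-finite measure space and $\op$ a non-negative self-adjoint operator on $L^2(\mu)$. We call $\op$ Markovian if $P_t=e^{-t\op}$ satisfies $0\le P_tf\le1$ whenever $0\le f\le 1$. The semigroup then acts on every $L^p$, and for $\alpha>0$ and $1\le p<\infty$ the associated Sobolev space is the domain in $L^p$ of a power of its generator:
\begin{equation*}
 W^{\alpha,p}=\bigl\{f\in L^p:\op^{\alpha/2}f\in L^p\bigr\}.
\end{equation*}
For finite $\mu$ we use the same formula to define $W^{\alpha,\infty}$ as a subspace of $W^{\alpha,2}$. The \emph{Sobolev algebra problem} is to decide when $W^{\alpha,p}\cap L^\infty$ is closed under pointwise multiplication. Its quantitative form is the homogeneous Leibniz rule
\begin{equation}\label{eqn:Leibniz}
 \|\op^{\alpha/2}(fg)\|_p\le C\bigl(\|\op^{\alpha/2}f\|_p\|g\|_\infty+\|f\|_\infty\|\op^{\alpha/2}g\|_p\bigr),
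 \qquad f,g\in W^{\alpha,p}\cap L^\infty.
\end{equation}
One may also pose the problem for the homogeneous space $\dot W^{\alpha,p}$, in which $f$ is only required to be locally in $L^p$. In all of our counterexamples $\mu$ is finite, so that $\dot W^{\alpha,p}\cap L^\infty=W^{\alpha,p}\cap L^\infty$. In this paper we determine all indices for which a counterexample exists.

On $\mathbb{R}^n$ the algebra property holds for all $\alpha>0$ and $1<p<\infty$, by work of Strichartz~\cite{Strich}, Kato and Ponce~\cite{KP} and Gulisashvili and Kon~\cite{GK}. Extensions to Lie groups, manifolds and Dirichlet spaces are due to Coulhon, Russ and Tardivel-Nachef~\cite{CRT}, Badr, Bernicot and Russ~\cite{BBR}, and Bernicot, Coulhon and Frey~\cite{BCF}. When $p=2$ and $\alpha\le1$ no geometric assumption is needed, because $W^{\alpha,2}$ is the domain of a Dirichlet form. The two results closest to ours are a positive one of Bernicot and Frey, of which we state a special case, and a negative one of Coulhon and Rogers, which builds on work of Ben-Bassat, Strichartz and Teplyaev~\cite{BST}.

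\begin{theorem}[\cite{BF}]\label{thm:BF}
On a doubling metric measure Dirichlet space with a carr\'e du champ and a Gaussian upper bound for the heat kernel, the algebra property and the Leibniz rule hold for $1<p<\infty$ and $0<\alpha<\min\{1,2/p\}$.
\end{theorem}

\begin{theorem}[\cite{CR}, Theorem~1.3]\label{thm:CR}
For each $\alpha\in(1,2)$ and $p\in(1,\infty]$ with $\alpha p>2$, the algebra property fails for some strongly local Markovian operator on a compact Ahlfors regular space.
\end{theorem}

The space in Theorem~\ref{thm:CR} is a Vicsek set whose dimension depends on $(\alpha,p)$. Neither theorem applies when $2/p\le\alpha\le1$ or $1\le\alpha\le2/p$. Our main result settles every pair of indices; see Figure~\ref{fig:main}.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $1\le p\le\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\alpha p<2$ or $(\alpha,p)=(1,2)$, then for every Markovian $\op$ the space $W^{\alpha,p}\cap L^\infty$ is an algebra, and~\eqref{eqn:Leibniz} holds with $C$ depending only on $\alpha$ and $p$.
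\item There are a compact metric space with an Ahlfors regular measure and a regular, strongly local Dirichlet form on it, independent of $\alpha$ and $p$, with the following property. For every pair $(\alpha,p)$ not covered by \textup{(i)} there is a continuous $u\in W^{\alpha,p}$ with $u^2\notin W^{\alpha,p}$. In particular neither $W^{\alpha,p}$ nor $\dot W^{\alpha,p}\cap L^\infty$ is closed under multiplication.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Corollary~\ref{cor:universal} and part (ii) is Theorem~\ref{thm:interval}.
\end{proof}

\begin{figure}
\begin{tikzpicture}
\path[fill=gray!25] (0,0)--(8,4)--(9.5,4)--(9.5,0)--cycle;
\path[fill=gray!70] (4,0)--(4,2)--(8,4)--(8,0)--cycle;
\draw[thick,<->] (0,4.5)--(0,0)--(10,0);
\draw[dashed] (0,4)--(8,4);
\draw[very thick] (0,0)--(8,4);
\draw[thick,fill=white] (4,2) circle (3pt);
\draw (4,-.1)--(4,.1) (8,-.1)--(8,.1) (-.1,2)--(.1,2) (-.1,4)--(.1,4);
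\node at (4,-.5) {$1$};
\node at (8,-.5) {$2$};
\node at (10.4,0) {$\alpha$};
\node at (-.4,4) {$1$};
\node at (-.4,2) {$\frac12$};
\node at (-1.1,2.5) {$\displaystyle\frac1p$};
\node at (2.4,3.1) {always an algebra};
\end{tikzpicture}
\caption{Counterexamples exist exactly in the shaded region, including the line $\alpha p=2$ except for the point $(\alpha,p)=(1,2)$. The darker part is the range of Theorem~\ref{thm:CR}.}\label{fig:main}
\end{figure}

Part (i) requires no metric, doubling condition, heat kernel, locality or carr\'e du champ, and for $p<2$ it reaches orders $\alpha>1$. The operator in part (ii) is a very degenerate Sturm--Liouville operator, so it is natural to ask what happens on self-similar spaces. We answer this for a class of post-critically finite fractals that contains those of~\cite{CR}. In the next statement $D$ is the dimension in the resistance metric, and $\eta(q)\in[q-1,q]$ is an exponent, defined in~\eqref{eqn:eta}, that depends only on the harmonic functions.

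\begin{theorem}\label{thm:fractal}
Let $X$ be a fractal as in Section~\ref{sec:fractals}, with its Dirichlet or Neumann Laplacian. For $1<p<\infty$ and $0<\alpha<2$, the space $W^{\alpha,p}\cap L^\infty$ is an algebra if and only if
\begin{equation*}
 \alpha<\alpha_X(p):=\frac2p\cdot\frac{D+\eta(2p)}{D+1}.
\end{equation*}
\end{theorem}
\begin{proof}
If $\alpha<\alpha_X(p)$, the continuity of $\eta$ (Lemma~\ref{lem:eta}) gives $q\in(\max\{2,p\},2p)$ and $\beta$ with $\frac{\alpha p}{2}<\beta<\frac{D+\eta(q)}{D+1}$. Now apply Theorems~\ref{thm:fractalG} and~\ref{thm:criterion}. The converse follows from Theorem~\ref{thm:fractalfail}.
\end{proof}

On Vicsek sets we find $\alpha_X(p)=\frac2p+\frac4{D+1}(1-\frac1p)$. These sets therefore already give counterexamples whenever $2/p<\alpha<2$, including orders $\alpha\le1$. On the other hand no fractal in the class is a counterexample on the line $\alpha p=2$, $1<p<\infty$.

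Several of our tools come from earlier work. The positive results use a semigroup version of the difference functionals of~\cite{Strich,CRT}; similar increments define the Besov classes of Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev~\cite{AR}. Boundedness is exploited by Hedberg's method~\cite{Hed}, in the spirit of the Gagliardo--Nirenberg inequalities of~\cite{BM}. That the energy measure of $u$ obstructs the smoothness of $u^2$ is an idea of~\cite{BST}. Cao and Qiu~\cite{CQ} used a critical curve defined by harmonic functions, closely related to $\eta$, to compare two scales of Besov spaces. Finally, Baudoin, Chen and Chen~\cite{BCC} use test functions spread over many scales to disprove critical reverse Riesz inequalities on trees, a problem in which $p=2$ is also exceptional.

Section~\ref{sec:semigroup} contains estimates valid for all Markovian operators, and Section~\ref{sec:valid} derives the Leibniz rule from them. The example on an interval is constructed in Section~\ref{sec:fail}. In Section~\ref{sec:fractals} we prove the results needed for Theorem~\ref{thm:fractal}, and in Section~\ref{sec:examples} we compute the critical order in examples.

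\section{Markovian operators and estimates for the semigroup}\label{sec:semigroup}

All functions are real valued; the complex case of~\eqref{eqn:Leibniz} follows by bilinearity. We write $s=\alpha/2$, $p'=p/(p-1)$ and $\DF(f)=\|\op^{1/2}f\|_2^2$. The notation $A\lesssim B$ means $A\le CB$, where in this section $C$ depends only on the exponents.

For $1<q<\infty$ the semigroup is bounded analytic and satisfies the maximal inequality~\cite{Stein,Cowling}:
\begin{equation}\label{eqn:Stein}
 \sup_{t>0}\|t\op P_tf\|_q\lesssim\|f\|_q,\qquad \Bigl\|\sup_{t>0}|P_tf|\Bigr\|_q\lesssim\|f\|_q.
\end{equation}
Let $0<s<1$, $c_s=s/\Gamma(1-s)$ and $1\le p<\infty$. By~\cite{BBW}, a function $f\in L^p$ is in $W^{2s,p}$ if and only if
\begin{equation}\label{eqn:Aeps}
 A_\epsilon f=c_s\int_\epsilon^\infty(f-P_tf)\,\frac{dt}{t^{1+s}}
\end{equation}
converges in $L^p$ as $\epsilon\to0$, and then the limit is $\op^sf$. Inserting $\|f-P_tf\|_a\le\min\{2\|f\|_a,t\|\op f\|_a\}$ gives the moment inequality
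\begin{equation}\label{eqn:moment}
 \|\op^sf\|_a\lesssim\|f\|_a^{1-s}\|\op f\|_a^s,\qquad f\in W^{2,a},\quad 1\le a\le\infty.
\end{equation}

\begin{lemma}\label{lem:Hedberg}
If $1<p<q<\infty$, $0<s<1$ and $f\in W^{2s,p}\cap L^\infty$ then
\begin{equation*}
 \int_0^\infty\|f-P_tf\|_q^q\,\frac{dt}{t^{1+sp}}\lesssim\|f\|_\infty^{q-p}\|\op^sf\|_p^p.
\end{equation*}
\end{lemma}
\begin{proof}
The function $k_t(\tau)=\Gamma(s)^{-1}\bigl(\tau^{s-1}-(\tau-t)^{s-1}\mathbf 1_{\tau>t}\bigr)$ has norm $2t^s/\Gamma(1+s)$ in $L^1(0,\infty)$ and Laplace transform $(1-e^{-t\lambda})\lambda^{-s}$. By the Phillips calculus~\cite[Section~3.3]{Haase}, $f-P_tf=\int_0^\infty k_t(\tau)P_\tau\op^sf\,d\tau$. Setting $F=\sup_\tau|P_\tau\op^sf|$ we get $|f-P_tf|\lesssim\min\{\|f\|_\infty,t^sF\}$. Splitting the integral where these two bounds agree gives
\begin{equation*}
 \int_0^\infty|f-P_tf|^q\,\frac{dt}{t^{1+sp}}\lesssim\|f\|_\infty^{q-p}F^p\quad\text{a.e.}
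\end{equation*}
Integrate over $X$ and use~\eqref{eqn:Stein}.
\end{proof}

For $f,g\in L^2+L^\infty$ put $B_t(f,g)=P_t(fg)-fP_tg-gP_tf+fg$, so that
\begin{equation}\label{eqn:product}
 fg-P_t(fg)=f(g-P_tg)+g(f-P_tf)-B_t(f,g).
\end{equation}
Since $(P_tf)^2\le P_t(f^2)$, we may define the oscillation $\omega_tf\ge0$ by
\begin{equation}\label{eqn:omega}
 (\omega_tf)^2=B_t(f,f)=P_t(f^2)-(P_tf)^2+(f-P_tf)^2.
\end{equation}
The form $B_t$ is pointwise non-negative, hence $|B_t(f,g)|\le\omega_tf\,\omega_tg$ and $\omega_t(f+g)\le\omega_tf+\omega_tg$ a.e. From $\omega_tf\le|f|+(P_t(f^2))^{1/2}$ and $\int P_t(f^2)\,d\mu\le\|f\|_2^2$ we obtain
\begin{gather}
 \|\omega_tf\|_q\le2\|f\|_q,\qquad 2\le q\le\infty,\label{eqn:omegaq}\\
 \|\omega_tf\|_2^2\le2\langle f-P_tf,f\rangle\le2t\,\DF(f).\label{eqn:omega2}
\end{gather}
For $2<q<\infty$ and $\beta>0$ we say that $(G_{q,\beta})$ holds if there is $K$ such that
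\begin{equation*}
 \|\omega_tP_Tf\|_q\le K\Bigl(\frac tT\Bigr)^{\beta/q}\|f\|_q\qquad\text{for all $0<t\le T$ and $f\in L^q$.}\tag{$G_{q,\beta}$}
\end{equation*}
This condition takes the place of the gradient bounds used in~\cite{BCF,BF}.

\begin{lemma}\label{lem:G1}
Every Markovian operator satisfies $(G_{q,1})$ for $2<q<\infty$, with $K$ depending only on $q$.
\end{lemma}
\begin{proof}
By~\eqref{eqn:omega2} and the spectral theorem $\|\omega_tP_Tf\|_2^2\le(t/T)\|f\|_2^2$, and by~\eqref{eqn:omegaq} $\|\omega_tP_Tf\|_\infty\le2\|f\|_\infty$. Splitting $f$ at height $\lambda$ and using subadditivity we find
\begin{equation*}
 \mu\{\omega_tP_Tf>3\lambda\}\le\frac{t}{T\lambda^2}\int_{\{|f|>\lambda\}}f^2\,d\mu.
\end{equation*}
Multiply by $\lambda^{q-1}$ and integrate in $\lambda$.
\end{proof}

\section{Validity of the algebra property}\label{sec:valid}

In view of~\eqref{eqn:Aeps} and~\eqref{eqn:product}, the error in the product rule for $\op^s$ is controlled by
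\begin{equation*}
 S_sf=\int_0^\infty(\omega_tf)^2\,\frac{dt}{t^{1+s}}.
\end{equation*}
To bound $S_sf$ in $L^p$ we estimate $\omega_tf$ in $L^q$ for an exponent $q$ smaller than $2p$, and make up the difference using the boundedness of $f$. This avoids square function estimates.

\begin{theorem}\label{thm:criterion}
Let $1<p<\infty$ and $0<s<1$. Suppose $(G_{q,\beta})$ holds for some $q\in(\max\{2,p\},2p)$ and $\beta>sp$. Then
\begin{equation}\label{eqn:Sbound}
 \|S_sf\|_p\lesssim\|f\|_\infty\|\op^sf\|_p,\qquad f\in W^{2s,p}\cap L^\infty.
\end{equation}
Moreover $W^{2s,p}\cap L^\infty$ is an algebra and~\eqref{eqn:Leibniz} holds with $\alpha=2s$. The constants depend only on $s,p,q,\beta$ and $K$.
\end{theorem}
\begin{proof}
Let $e(t)=\|f-P_tf\|_q$. Apply $\omega_t$ to the telescoping sum
\begin{equation*}
 f=(f-P_tf)+\sum_{j=0}^{n-1}P_{2^jt}(f-P_{2^jt}f)+P_{2^nt}f.
\end{equation*}
We use~\eqref{eqn:omegaq} on the first term and $(G_{q,\beta})$ on the others. Since $f\in L^q$, the last term contributes nothing as $n\to\infty$, and
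\begin{equation*}
 \|\omega_tf\|_q\le2e(t)+K\sum_{j\ge0}2^{-j\beta/q}e(2^jt).
\end{equation*}
In $L^q(t^{-1-sp}dt)$ the norm of $e(2^j\,\cdot)$ is $2^{jsp/q}$ times that of $e$. As $\beta>sp$, Minkowski's inequality and Lemma~\ref{lem:Hedberg} give
\begin{equation}\label{eqn:Ibound}
 \int_XI\,d\mu\lesssim\|f\|_\infty^{q-p}\|\op^sf\|_p^p,\qquad\text{where } I=\int_0^\infty(\omega_tf)^q\,\frac{dt}{t^{1+sp}}.
\end{equation}

Next split the integral defining $S_sf(x)$ at $T>0$. On $(0,T)$ use H\"older's inequality with exponent $q/2$ and the fact that $2sp/q>s$. On $(T,\infty)$ use $\omega_tf\le2\|f\|_\infty$. The result is
\begin{equation*}
 S_sf(x)\lesssim I(x)^{2/q}\,T^{2sp/q-s}+\|f\|_\infty^2T^{-s}.
\end{equation*}
Where $0<I(x)<\infty$ we choose $T^{sp}=\|f\|_\infty^q/I(x)$ and get $(S_sf(x))^p\lesssim\|f\|_\infty^{2p-q}I(x)$; elsewhere this bound is trivial. Together with~\eqref{eqn:Ibound} it proves~\eqref{eqn:Sbound}.

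Finally let $f,g\in W^{2s,p}\cap L^\infty$. By~\eqref{eqn:product},
\begin{equation*}
 A_\epsilon(fg)=fA_\epsilon g+gA_\epsilon f-c_s\int_\epsilon^\infty B_t(f,g)\,\frac{dt}{t^{1+s}}.
\end{equation*}
The first two terms converge in $L^p$. So does the third, by dominated convergence, because $\int_0^\infty|B_t(f,g)|t^{-1-s}dt\le(S_sf\,S_sg)^{1/2}$. Thus $fg\in W^{2s,p}$, and by~\eqref{eqn:Sbound}
\begin{equation*}
 \|\op^s(fg)-f\op^sg-g\op^sf\|_p\lesssim\bigl(\|\op^sf\|_p\|g\|_\infty\bigr)^{1/2}\bigl(\|f\|_\infty\|\op^sg\|_p\bigr)^{1/2},
\end{equation*}
which implies~\eqref{eqn:Leibniz}.
\end{proof}

\begin{corollary}\label{cor:universal}
If $\alpha p<2$ or $(\alpha,p)=(1,2)$, then for every Markovian $\op$ the space $W^{\alpha,p}\cap L^\infty$ is an algebra and~\eqref{eqn:Leibniz} holds with $C=C(\alpha,p)$.
\end{corollary}
\begin{proof}
For $p>1$ and $sp<1$ combine Theorem~\ref{thm:criterion} with Lemma~\ref{lem:G1}. For $p=1$ and $s<1$, integrating the first inequality in~\eqref{eqn:omega2} gives
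\begin{equation*}
 c_s\|S_sf\|_1\le2\lim_{\epsilon\to0}\langle A_\epsilon f,f\rangle\le2\|f\|_\infty\|\op^sf\|_1.
\end{equation*}
This is~\eqref{eqn:Sbound}, and the last paragraph of the preceding proof applies unchanged. The case $(\alpha,p)=(1,2)$ is the classical inequality for Dirichlet forms~\cite[Theorem~1.4.2]{FOT}.
\end{proof}

\section{Failure of the algebra property}\label{sec:fail}

Our example is $\op=-\rho^{-1}d^2/dx^2$ on $X=[-1,1]$, with Neumann conditions and $d\mu=\rho\,dx$. To define $\rho$, for $k\ge1$ set
\begin{equation*}
 \ell_k=4^{-k-1},\qquad z_k=4\ell_k,\qquad n_k=2^{k^2},\qquad\delta_k=\ell_k/n_k.
\end{equation*}
Note that $n_k$ grows faster than any power of $1/\ell_k$. The intervals $I_k=\{x:|x-z_k|\le2\ell_k\}$ are disjoint, lie in $(0,1)$ and accumulate at $0$. Divide $I_k$ into the core $Y_{k,0}=\{x:|x-z_k|\le\ell_k\}$ and the shells
\begin{equation*}
 Y_{k,j}=\{x:\ell_k+(j-1)\delta_k<|x-z_k|\le\ell_k+j\delta_k\},\qquad1\le j\le n_k.
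\end{equation*}
On each of these sets let $\rho$ be the constant for which
\begin{equation*}
 \mu(Y_{k,j})=m_{k,j}:=2^{j-n_k}\delta_k,\qquad0\le j\le n_k.
\end{equation*}
Fix also a compact nowhere dense set $Z\subset[-1,0]$ that has positive Lebesgue measure in every neighborhood of $0$; it is needed only for $p=1$. Put $\rho=0$ on $Z$ and $\rho=1$ at all remaining points.

Then $0\le\rho\le1$, and $\mu$ is non-atomic with full support. The metric $d(x,y)=|\int_x^y\rho|$ induces the usual topology, and identifies $(X,d,\mu)$ with a compact interval carrying Lebesgue measure. In particular $\mu$ is Ahlfors regular. The form $\DF(u)=\int(u')^2dx$ with domain $H^1(-1,1)$ is a regular, strongly local Dirichlet form on $L^2(\mu)$. Its domain embeds compactly in $C(X)$, so its generator $\op$ has compact resolvent. For $g\in L^2(\mu)$, the equation $\op u=g$ means that
\begin{equation}\label{eqn:ODE}
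 u'(x)=-\int_{-1}^xg\,d\mu\quad\text{for all $x$, and}\quad u'(1)=0.
\end{equation}

Since $\mathbf 1_{[-1,0]}$ is not constant, there is an eigenfunction $\varphi$ with eigenvalue $\lambda>0$ that is not orthogonal to it. By~\eqref{eqn:ODE}, $\varphi'$ is Lipschitz and $\varphi'(0)\ne0$. Clearly $\varphi$ belongs to every $W^{\alpha,p}$.

\begin{theorem}\label{thm:interval}
For this operator the following hold.
\begin{enumerate}[\upshape(a)]
\item If $\alpha p>2$ and $1\le p\le\infty$, or if $\alpha p=2$ and $1\le p<2$, then $\varphi^2\notin W^{\alpha,p}$.
\item There is a continuous $f$ such that $f\in W^{2/p,p}$ and $f^2\notin W^{2/p,p}$ for all $2<p<\infty$.
\end{enumerate}
\end{theorem}

On the line $\alpha p=2$ both parts rest on cutoff functions whose norm in $W^{2/q,q}$ is very small for $q>2$. They imitate the logarithmic cutoff in the plane. Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac34,\infty)$, and define
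\begin{gather*}
 \chi_{k,j}(x)=\zeta\Bigl(\frac{|x-z_k|-\ell_k}{\delta_k}-j+1\Bigr),\qquad\chi_k=\frac1{n_k}\sum_{j=1}^{n_k}\chi_{k,j},\\
 b_k(x)=\zeta\Bigl(\frac{|x-z_k|}{\ell_k}\Bigr),\qquad h_k(x)=\frac{x-z_k}{\ell_k}.
\end{gather*}
Thus $\chi_k$ is supported in $I_k$ and equals $1$ on the core, while $b_k$ is supported in the core. Both take values in $[0,1]$ and have Lebesgue integral at least $\ell_k/2$.

\begin{lemma}\label{lem:lacunary}
Let $1<q<\infty$, $\sigma=1/q$ and $m_j=2^jm_0$ with $m_0>0$. If $\|g_j\|_\infty\le m_j^{-\sigma}$ and $\|g_j\|_1\le m_j^{1-\sigma}$ for $1\le j\le n$, then $\|\sum_jg_j\|_q\le C(q)\,n^{1/q}$.
\end{lemma}
\begin{proof}
The decreasing rearrangement of $g=\sum_jg_j$ satisfies
\begin{equation*}
 g^*(t)\le\frac1t\int_0^tg^*\le\sum_j\frac1t\int_0^tg_j^*\le\Theta(t):=\sum_{j=1}^n\min\{m_j^{-\sigma},m_j^{1-\sigma}/t\}.
\end{equation*}
Summing the geometric series over $m_j\ge t$ and over $m_j<t$ gives $\Theta(t)\lesssim t^{-\sigma}$, so $\Theta(t)^{q-1}\lesssim t^{\sigma-1}$. Therefore
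\begin{equation*}
 \|g\|_q^q\lesssim\int_0^\infty t^{\sigma-1}\Theta(t)\,dt=n\Bigl(\frac1\sigma+\frac1{1-\sigma}\Bigr).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:cutoff}
For $1<q<\infty$ and $0<\sigma<1$ we have, uniformly in $k$,
\begin{gather}
 \|\op^\sigma b_k\|_q\lesssim\ell_k^{-\sigma}m_{k,0}^{1/q-\sigma},\label{eqn:bump}\\
 \|\op^{1/q}\chi_k\|_q+\|\op^{1/q}(h_k\chi_k)\|_q\lesssim\ell_k^{-1/q}n_k^{2/q-1}.\label{eqn:cutoff}
\end{gather}
\end{lemma}
\begin{proof}
On the core $\rho=m_{k,0}/(2\ell_k)$, so $|\op b_k|\lesssim(\ell_km_{k,0})^{-1}$. Both $b_k$ and $\op b_k$ vanish off the core, and~\eqref{eqn:bump} follows from~\eqref{eqn:moment}.

Let $h$ be either $1$ or $h_k$, and put $w_j=h\chi_{k,j}$. Because $h$ is affine, $w_j''=h\chi_{k,j}''+2h'\chi_{k,j}'$ is supported in the shell $Y_{k,j}$. There $|w_j''|\lesssim\delta_k^{-2}$ and $\rho=m_{k,j}/(2\delta_k)$, so $|\op w_j|\lesssim(\delta_km_{k,j})^{-1}$. Also $|w_j|\le2$, and the support of $w_j$ has measure at most $\sum_{i\le j}m_{k,i}\le2m_{k,j}$. By~\eqref{eqn:moment},
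\begin{equation*}
 \|\op^{1/q}w_j\|_\infty\lesssim\delta_k^{-1/q}m_{k,j}^{-1/q},\qquad\|\op^{1/q}w_j\|_1\lesssim\delta_k^{-1/q}m_{k,j}^{1-1/q}.
\end{equation*}
Lemma~\ref{lem:lacunary} now gives $\|\op^{1/q}(h\chi_k)\|_q\lesssim n_k^{-1}\delta_k^{-1/q}n_k^{1/q}$, which is~\eqref{eqn:cutoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
Let $1<p<\infty$, $0<s<1$ and $U\in W^{2s,p}$. For $w=b_k$ or $w=\chi_k$, symmetry and H\"older's inequality give
\begin{equation}\label{eqn:duality}
 \Bigl|\int Uw''\,dx\Bigr|=\Bigl|\int U\,\op w\,d\mu\Bigr|\le\|\op^sU\|_p\|\op^{1-s}w\|_{p'}.
\end{equation}

(a) We have $(\varphi^2)''=2(\varphi')^2-2\lambda\rho\varphi^2$ a.e. Recall that $\varphi'(0)\ne0$, and note that $\mu(I_k)\le2\delta_k=o(\ell_k)$. So for large $k$ and either choice of $w$,
\begin{equation*}
 \int\varphi^2w''\,dx=2\int(\varphi')^2w\,dx-2\lambda\int\varphi^2w\,d\mu\gtrsim\ell_k.
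\end{equation*}
Suppose $\varphi^2\in W^{2s,p}$. If $1/p<s<1$, then~\eqref{eqn:duality} with $w=b_k$ and~\eqref{eqn:bump} give
\begin{equation*}
 \ell_k\lesssim\ell_k^{s-1}m_{k,0}^{s-1/p}\le\ell_k^{s-1}n_k^{-(s-1/p)}.
\end{equation*}
If $s=1/p$ and $1<p<2$, then~\eqref{eqn:duality} with $w=\chi_k$ and~\eqref{eqn:cutoff} with $q=p'>2$ give
\begin{equation*}
 \ell_k\lesssim\ell_k^{-1/p'}n_k^{-(1-2/p')}.
\end{equation*}
Both inequalities are false for large $k$. The spaces $W^{\alpha,p}$ decrease as $\alpha$ or $p$ increases, so this proves (a) for $1<p\le\infty$.

For $p=1$ it is enough to show $\varphi^2\notin W^{2,1}$. Since $W^{2,2}$ is dense in $W^{2,1}$ for the graph norm, \eqref{eqn:ODE} extends to $W^{2,1}$. Hence the continuous version of any $U\in W^{2,1}$ has $U''=0$ Lebesgue-a.e.\ on $Z$. But $(\varphi^2)''=2(\varphi')^2>0$ a.e.\ on the part of $Z$ near $0$.

(b) Let $f=\sum_kk^{-1}h_k\chi_k$. The terms have disjoint supports and are bounded by $2/k$, so the series converges uniformly. For $2<p<\infty$ it also converges in $W^{2/p,p}$, by~\eqref{eqn:cutoff}. On the support of $b_k$ we have $f^2=k^{-2}h_k^2$, and therefore
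\begin{equation*}
 \int f^2b_k''\,dx=\frac2{k^2\ell_k^2}\int b_k\,dx\ge\frac1{k^2\ell_k}.
\end{equation*}
If $f^2\in W^{2/p,p}$, then~\eqref{eqn:duality} and~\eqref{eqn:bump} bound the left side by a multiple of $\ell_k^{-1/p'}$. This says $\ell_k^{-1/p}\lesssim k^2$, which is false.
\end{proof}

\begin{remark}
If we take $Z=\emptyset$, all conclusions for $p>1$ remain true and $\DF$ has the carr\'e du champ $(u')^2/\rho$. Singularity of energy measures, which is a feature of the examples in~\cite{BST,CR}, is therefore not needed for the algebra property to fail.
\end{remark}

\section{Local behavior of Sobolev functions on fractals}\label{sec:fractals}

Let $X$ be a connected post-critically finite self-similar set with maps $F_1,\dots,F_J$ and boundary $V_0$. We assume it carries a regular harmonic structure whose weights are all equal to $r\in(0,1)$. For a word $w=w_1\cdots w_m$ put $F_w=F_{w_1}\circ\dots\circ F_{w_m}$ and call $X_w=F_w(X)$ an $m$-cell. Let $V_m=\bigcup_{|w|=m}F_w(V_0)$. The resistance form satisfies
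\begin{equation}\label{eqn:selfsim}
 \DF(u)=r^{-m}\sum_{|w|=m}\DF(u\circ F_w).
\end{equation}
Define $D$ by $r^D=1/J$ and let $\mu$ be the self-similar measure giving mass $r^{mD}$ to each $m$-cell. Let $\op$ be the Dirichlet or the Neumann Laplacian of $\DF$ on $L^2(\mu)$. The time scale of an $m$-cell is $t_m=r^{m(D+1)}$. This is the setting of~\cite{CR}, except that we assume no heat kernel bound. Implicit constants may now depend on the fractal.

We use the following standard facts, for which see~\cite{Kigamibook}. The domain of $\DF$ is a subalgebra of $C(X)$, and $(\max u-\min u)^2\lesssim\DF(u)$. The operator $\op$ has compact resolvent. Each point lies in a bounded number of $m$-cells, and $X_w\cap V_m=F_w(V_0)$ if $|w|=m$. The space $\HH$ of harmonic functions has dimension $|V_0|$, is preserved by $h\mapsto h\circ F_w$, and is $\DF$-orthogonal to the functions vanishing on $V_0$. For $v\in V_m$ let $\psi_{m,v}$ be harmonic on each $m$-cell, equal to $1$ at $v$ and to $0$ on the rest of $V_m$. These functions are non-negative and sum to $1$. The graph Laplacian
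\begin{equation*}
 \op_mu(v)=r^m\DF(u,\psi_{m,v})
\end{equation*}
depends only on $u|_{V_m}$, and is bounded on $\ell^p(V_m)$ uniformly in $m$.

Harmonic functions are Lipschitz in the resistance metric~\cite{KigamiJFA}, in which an $m$-cell has diameter $O(r^m)$. As $\HH$ is finite dimensional, this gives
\begin{equation}\label{eqn:Lip}
 \DF(h\circ F_w)\lesssim r^{2|w|}\DF(h),\qquad h\in\HH.
\end{equation}
The energy measure of $u\in\dom\DF$ is the positive measure $\nu_u$ of mass $\DF(u)$ such that
\begin{equation}\label{eqn:nu}
 2\int\phi\,d\nu_u=2\DF(u,u\phi)-\DF(u^2,\phi),\qquad\phi\in\dom\DF,
\end{equation}
see~\cite[Section~3.2]{FOT}. By~\eqref{eqn:selfsim},
\begin{equation}\label{eqn:nuselfsim}
 \int\phi\,d\nu_u=r^{-m}\sum_{|w|=m}\int\phi\circ F_w\,d\nu_{u\circ F_w}.
\end{equation}

For a fixed $q\ge2$ let
\begin{equation*}
 a_m(u)=\sum_{|w|=m}\DF(u\circ F_w)^{q/2},\qquad a_m=\sup\{a_m(h):h\in\HH,\ \DF(h)\le1\}.
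\end{equation*}
Then $a_m(\cdot)^{1/q}$ is a seminorm and $a_{m+n}\le a_ma_n$. We may thus define $\eta(q)$ by
\begin{equation}\label{eqn:eta}
 r^{\eta(q)}=\lim_{m\to\infty}a_m^{1/m}=\inf_{m\ge1}a_m^{1/m}.
\end{equation}
The two halves of Theorem~\ref{thm:fractal} come from the following results.

\begin{theorem}\label{thm:fractalG}
If $2<q<\infty$ and $0<\beta<\frac{D+\eta(q)}{D+1}$ then $(G_{q,\beta})$ holds.
\end{theorem}

\begin{theorem}\label{thm:fractalfail}
Let $1<p<\infty$ and suppose $s=\frac{D+\eta(2p)}{p(D+1)}<1$. Then there is $u\in W^{2,\infty}$ with $u^2\notin W^{2s,p}$.
\end{theorem}

Before proving them we record the basic properties of $\eta$ and an estimate on cells.

\begin{lemma}\label{lem:eta}
Every non-constant $h\in\HH$ satisfies $a_m(h)\ge c(h)r^{mq}$ with $c(h)>0$. Moreover $q-1\le\eta(q)\le q$, and $\eta$ is continuous on $(2,\infty)$.
\end{lemma}
\begin{proof}
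Since $\DF(h)\ne0$ there is $v\in V_0$ with $\DF(h,\psi_{0,v})\ne0$. The function $\psi_{m,v}-\psi_{0,v}$ vanishes on $V_0$, so
\begin{equation*}
 |\DF(h,\psi_{0,v})|=|\DF(h,\psi_{m,v})|\lesssim r^{-m}\sum_{|w|=m,\ v\in X_w}\DF(h\circ F_w)^{1/2}\lesssim r^{-m}a_m(h)^{1/q}.
\end{equation*}
This proves the first claim and $\eta(q)\le q$. By~\eqref{eqn:Lip} and~\eqref{eqn:selfsim} we have $a_m\lesssim r^{m(q-2)}r^m$, whence $\eta(q)\ge q-1$. By H\"older's inequality $\log a_m$ is convex in $q$, so $\eta$ is concave and therefore continuous on $(2,\infty)$.
\end{proof}

For $1<q<\infty$ define
\begin{equation*}
 M_{m,q}(g)=\Bigl(r^{mD}\sum_{|w|=m}\sup_{X_w}|g|^q\Bigr)^{1/q},\qquad
 E_{m,q}(g)=\Bigl(r^{mD}\sum_{|w|=m}\DF(g\circ F_w)^{q/2}\Bigr)^{1/q}.
\end{equation*}

\begin{lemma}\label{lem:cell}
Let $g\in W^{2,2}$ with $\op g\in L^q$, and let $|w|=m$. Write $g\circ F_w=h+z$ with $h\in\HH$ and $z|_{V_0}=0$. Then
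\begin{equation}\label{eqn:z}
 \|z\|_\infty+\DF(z)^{1/2}\lesssim t_m\|(\op g)\circ F_w\|_q.
\end{equation}
Consequently $M_{m,q}(g)+E_{m,q}(g)\lesssim\|g\|_q+t_m\|\op g\|_q$.
\end{lemma}
\begin{proof}
Test $\op g$ against $z\circ F_w^{-1}$, extended by zero off $X_w$. After rescaling this gives
\begin{equation*}
 \DF(z)=\DF(g\circ F_w,z)=t_m\int\bigl((\op g)\circ F_w\bigr)z\,d\mu,
\end{equation*}
and~\eqref{eqn:z} follows from $\|z\|_\infty\lesssim\DF(z)^{1/2}$. Since $\HH$ is finite dimensional, $\|h\|_\infty+\DF(h)^{1/2}\lesssim\|h\|_q\le\|g\circ F_w\|_q+\|z\|_\infty$. Now sum $q$-th powers over $w$, using $r^{mD}\sum_{|w|=m}\|g\circ F_w\|_q^q=\|g\|_q^q$ and the same identity for $\op g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractalG}]
Write $E_m=E_{m,q}$. Note that $\beta<q$ by Lemma~\ref{lem:eta}, and that $E_m$ is non-increasing in $m$ by~\eqref{eqn:selfsim}. Using~\eqref{eqn:eta}, fix $k\ge1$ with $r^{kD}a_k\le t_k^\beta$. Let $g\in W^{2,q}$ and $|w|=n$, and decompose $g\circ F_w=h+z$ as in Lemma~\ref{lem:cell}. Since $\DF(h)\le\DF(g\circ F_w)$ and $E_k(z)\le\DF(z)^{1/2}$,
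\begin{equation*}
 E_k(g\circ F_w)\le t_k^{\beta/q}\DF(g\circ F_w)^{1/2}+Ct_n\|(\op g)\circ F_w\|_q.
\end{equation*}
Taking the $\ell^q$ norm over $w$ gives $E_{n+k}(g)\le t_k^{\beta/q}E_n(g)+Ct_n\|\op g\|_q$. We iterate this inequality. The error terms form a geometric series because $\beta<q$, and so
\begin{equation*}
 E_m(g)\lesssim(t_m/t_n)^{\beta/q}\bigl(E_n(g)+t_n\|\op g\|_q\bigr),\qquad m\ge n.
\end{equation*}
Suppose first that $T\le1$, and choose $n$ with $t_{n+1}<T\le t_n$. Then Lemma~\ref{lem:cell} and~\eqref{eqn:Stein} yield
\begin{equation}\label{eqn:Edecay}
 E_m(P_Tf)\lesssim(t_m/T)^{\beta/q}\|f\|_q,\qquad m\ge n,\quad f\in L^q.
\end{equation}

Let $g=P_Tf$, $0<t\le T$ and $\phi\in L^\infty$. Differentiating $\tau\mapsto\langle(P_{t-\tau}g)^2,P_\tau\phi\rangle$ and using~\eqref{eqn:nu} we get
\begin{equation}\label{eqn:variance}
 \langle P_t(g^2)-(P_tg)^2,\phi\rangle=2\int_0^t\int P_\tau\phi\,d\nu_{P_{t-\tau}g}\,d\tau.
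\end{equation}
Let $a=(q/2)'$, and for $\tau\in(0,t)$ choose $m\ge n$ with $t_{m+1}<\tau\le t_m$. By~\eqref{eqn:nuselfsim} and H\"older's inequality, the inner integral has absolute value at most
\begin{equation*}
 t_m^{-1}M_{m,a}(P_\tau\phi)\,E_m(P_TP_{t-\tau}f)^2\lesssim\tau^{-1}(\tau/T)^{2\beta/q}\|\phi\|_a\|f\|_q^2.
\end{equation*}
Here we used Lemma~\ref{lem:cell} and~\eqref{eqn:Stein} for $M_{m,a}$, and~\eqref{eqn:Edecay} for $E_m$. By~\eqref{eqn:variance} and duality, $\|P_t(g^2)-(P_tg)^2\|_{q/2}\lesssim(t/T)^{2\beta/q}\|f\|_q^2$. Also $\|g-P_tg\|_q\le t\|\op g\|_q\lesssim(t/T)\|f\|_q$. In view of~\eqref{eqn:omega}, this proves $(G_{q,\beta})$ for $T\le1$.

Now let $T>1$. In the Neumann case $\omega_t$ is unchanged by adding constants, so we may assume $f$ has mean zero. In either case the spectral gap and interpolation give $\|P_{T-1}f\|_q\lesssim e^{-cT}\|f\|_q$ for some $c>0$. The case $T=1$ and~\eqref{eqn:omegaq} then show
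\begin{equation*}
 \|\omega_tP_Tf\|_q\lesssim\min\{t,1\}^{\beta/q}e^{-cT}\|f\|_q\lesssim(t/T)^{\beta/q}\|f\|_q.\qedhere
\end{equation*}
\end{proof}

The next lemma is a little-$o$ form of one case of~\cite[Theorem~3.1]{CR}; see also~\cite{S}. This refinement is what allows us to treat the critical order itself.

\begin{lemma}\label{lem:graphLap}
Let $1<p<\infty$ and $\frac{D}{p(D+1)}<s<1$. If $U\in W^{2s,p}$ is continuous then
\begin{equation*}
 \|\op_mU\|_{\ell^p(V_m\setminus V_0)}=o\bigl(r^{-mD/p}t_m^s\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
By~\eqref{eqn:Stein} and~\eqref{eqn:moment} the operators $(\tau\op)^{1-s}P_\tau$ are uniformly bounded on $L^p$. As $\tau\to0$ they tend to zero on the dense subspace $W^{2,p}$, hence strongly. Applying them to $\op^sU$ shows that $\|\op P_\tau U\|_p=o(\tau^{s-1})$. Write
\begin{equation*}
 U=P_{t_m}U+\int_0^{t_m}\op P_\tau U\,d\tau.
\end{equation*}
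Suppose $t_{k+1}<\tau\le t_k$ with $k\ge m$. By Lemma~\ref{lem:cell} and~\eqref{eqn:Stein}, both the uniform norm and the $\ell^p(V_m)$ norm of the integrand are bounded by a multiple of
\begin{equation*}
 r^{-kD/p}M_{k,p}(\op P_\tau U)\lesssim\tau^{-\frac{D}{p(D+1)}}\|\op P_{\tau/2}U\|_p.
\end{equation*}
So the integral converges uniformly, and its $\ell^p(V_m)$ norm is $o(r^{-mD/p}t_m^s)$. The same then holds for its image under $\op_m$.

For the other term, note that $\int\psi_{m,v}\,d\mu\lesssim r^{mD}$ and $\sum_v\psi_{m,v}=1$. H\"older's inequality thus gives, for any $g\in L^p$,
\begin{equation}\label{eqn:tents}
 \Bigl(\sum_{v\in V_m}\Bigl|r^m\int\psi_{m,v}\,g\,d\mu\Bigr|^p\Bigr)^{1/p}\lesssim r^{-mD/p}t_m\|g\|_p.
\end{equation}
If $v\notin V_0$ then $\op_mP_{t_m}U(v)=r^m\int\psi_{m,v}\op P_{t_m}U\,d\mu$, so it suffices to take $g=\op P_{t_m}U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractalfail}]
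Put $q=2p$ and $\eta=\eta(q)>0$, so that $r^{-mD/p}t_m^s=r^{m\eta/p}$. Call a word $w$ interior if $X_w\cap V_0=\emptyset$. The number of non-interior words of a given length is bounded. Suppose, for a contradiction, that $u^2\in W^{2s,p}$ for all $u\in W^{2,\infty}$.

For such $u$ and $v\in V_m\setminus V_0$, \eqref{eqn:nu} reads
\begin{equation*}
 2r^m\int\psi_{m,v}\,d\nu_u=2r^m\int\psi_{m,v}\,u\,\op u\,d\mu-\op_m(u^2)(v).
\end{equation*}
By~\eqref{eqn:tents}, the assumption $s<1$ and Lemma~\ref{lem:graphLap}, the right side is $o(r^{m\eta/p})$ in $\ell^p(V_m\setminus V_0)$. If $|w|=m$, then $\sum_{v\in F_w(V_0)}\psi_{m,v}$ is non-negative and equals $1$ on $X_w$. So~\eqref{eqn:nuselfsim} gives $\DF(u\circ F_w)\le\sum_{v\in F_w(V_0)}r^m\int\psi_{m,v}\,d\nu_u$, and we conclude
\begin{equation}\label{eqn:interior}
 \sum_{|w|=m,\ w\text{ interior}}\DF(u\circ F_w)^p=o(r^{m\eta}).
\end{equation}

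Next, given $h\in\HH$ and $n\ge1$, we find $u\in W^{2,\infty}$ equal to $h$ on all interior $n$-cells. A function with bounded Laplacian can have arbitrarily prescribed values and normal derivatives on $V_0$. Indeed, if $G$ is the Dirichlet Green operator and $\phi\in\HH$, then $G\phi$ vanishes on $V_0$ and has normal derivatives $-\int\phi\,\psi_{0,v}\,d\mu$. These are arbitrary because the Gram matrix of the $\psi_{0,v}$ is invertible, and the values can be set by adding a harmonic function. On each non-interior $n$-cell, replace $h$ by a rescaled function of this kind. We choose it to have the same value and normal derivative as $h$ at the vertices of the cell outside $V_0$, and zero value and normal derivative at those in $V_0$. The resulting $u$ is continuous and vanishes on $V_0$, and its normal derivatives sum to zero at each point of $V_n$. By the Gauss--Green formula, $u\in W^{2,\infty}$ for either boundary condition.

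Applying~\eqref{eqn:interior} to these functions shows that, for every $h\in\HH$ and every interior $w$,
\begin{equation*}
 h\circ F_w\in\mathcal N:=\{g\in\HH:a_m(g)=o(r^{m\eta})\}.
\end{equation*}
A non-constant $h$ is non-constant on some interior cell, since otherwise~\eqref{eqn:selfsim} and~\eqref{eqn:Lip} would give $\DF(h)=O(r^m)$. Thus $\mathcal N$ contains a non-constant function, and Lemma~\ref{lem:eta} forces $\eta<q$.

Since $\mathcal N$ is a finite dimensional vector space, there are $\epsilon_m\to0$ such that $a_m(g)\le\epsilon_mr^{m\eta}\DF(g)^{q/2}$ for all $g\in\mathcal N$. Group the interior words of length $m$ by their shortest interior prefix. There are boundedly many such prefixes of each length $k$, because each extends a non-interior word by one letter. Using~\eqref{eqn:Lip} for these prefixes and for the non-interior words of length $m$, we get
\begin{equation*}
 a_m\lesssim r^{mq}+\sum_{k=1}^mr^{kq}\epsilon_{m-k}r^{(m-k)\eta}=o(r^{m\eta}).
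\end{equation*}
This contradicts~\eqref{eqn:eta}, by which $a_m\ge r^{m\eta}$ for all $m$.
\end{proof}

\section{Specific fractal examples}\label{sec:examples}

On the Sierpinski gasket $J=3$ and $r=3/5$. The failure result of~\cite{CR} applies at $p=2$ when $4-\frac{\log27}{\log5}<\alpha<2$, that is, from about $1.952$. The exact threshold is lower.

\begin{theorem}
On the Sierpinski gasket, for $0<\alpha<2$, the space $W^{\alpha,2}\cap L^\infty$ is an algebra if and only if $\alpha<4-\frac{\log33}{\log5}=1.827\ldots$
\end{theorem}
\begin{proof}
We need $\eta(4)$; for computations of this type see~\cite{AHS}. Modulo constants, $(\HH,\DF)$ is a Euclidean plane. The maps $h\mapsto h\circ F_i$ are symmetric with eigenvalues $3/5$ and $1/5$, and are conjugate by rotations through $2\pi/3$. If $h$ has polar angle $\vartheta$ in suitable coordinates, it follows that
\begin{equation*}
 \DF(h\circ F_i)=\frac{5+4\cos(2\vartheta-4\pi i/3)}{25}\,\DF(h),\qquad i=1,2,3.
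\end{equation*}
Hence $\sum_i\DF(h\circ F_i)^2=\frac{99}{625}\DF(h)^2$ and $r^{\eta(4)}=\frac{99}{625}$. Since $r^D=1/3$ and $r^{D+1}=1/5$, the condition $\alpha<\alpha_X(2)$ of Theorem~\ref{thm:fractal} is $5^{-\alpha}>\frac{33}{625}$.
\end{proof}

For $N\ge2$ and $L\ge1$, the Vicsek set $\VLN$ is obtained by dividing $[0,1]^N$ into $(2L+1)^N$ equal cubes, keeping the $2^NL+1$ cubes centered on the main diagonals, and iterating. By~\cite[Section~5]{CR} it belongs to our class, with $r=(2L+1)^{-1}$ and $D=\frac{\log(2^NL+1)}{\log(2L+1)}$.

\begin{theorem}\label{thm:Vicsek}
On $\VLN$, for $1<p<\infty$ and $0<\alpha<2$, the space $W^{\alpha,p}\cap L^\infty$ is an algebra if and only if
\begin{equation*}
 \alpha<\frac2p+\frac4{D+1}\Bigl(1-\frac1p\Bigr).
\end{equation*}
\end{theorem}
\begin{proof}
Let $h\in\HH$ take the values $0$ and $1$ at two opposite corners. These corners are joined by a chain of $r^{-m}$ cells of level $m$. Summing the oscillation of $h$ along the chain and using H\"older's inequality gives $1\lesssim r^{-m(1-1/q)}a_m(h)^{1/q}$. Thus $\eta(q)\le q-1$, and by Lemma~\ref{lem:eta} equality holds. Substitute $\eta(2p)=2p-1$ in Theorem~\ref{thm:fractal}.
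\end{proof}

\begin{remark}
This threshold equals $4\gamma_{2p}$, where $\gamma_q=\frac1q+(1-\frac2q)\frac1{D+1}$ is the critical exponent for reverse Riesz inequalities on Ahlfors regular trees~\cite{BCC}. The sufficient condition for failure in~\cite{CR} is $\alpha>1$ together with $\frac{\alpha p}{2}(D+1)>D+2p$, which corresponds to replacing $\eta(2p)$ by its upper bound $2p$.
\end{remark}

\begin{corollary}
Let $1<p<\infty$ and $0<\alpha<2$. The algebra property fails on some fractal of the class in Section~\ref{sec:fractals} if and only if $\alpha p>2$.
\end{corollary}
\begin{proof}
If $\alpha p>2$, apply Theorem~\ref{thm:Vicsek} with $L=1$ and $N$ large. Conversely, every fractal in the class has $\eta(2p)\ge2p-1>1$, and so $\alpha_X(p)>2/p$.
\end{proof}

\end{document}
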